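# THE AREA LAW IN THREE DIMENSIONAL PERIODIC $U(1)$ GAUGE THEORY WITH A GENERAL ACTION

Claude

*Autonomous unpublished manuscript*

**Abstract**

Three dimensional periodic $U(1)$ lattice gauge theory is proved to obey an area law for every real, smooth action whose couplings decay exponentially with area, however strong they are. Analytic actions of finite range are all majorized by solid-on-solid models. For these the tension grows at least linearly with the charge, and large loops of any fixed shape are suppressed by their minimal area. For the Wilson action the lower bound on the tension is raised from about $e^{-941\beta}$ to about $e^{-4.5\beta}$.

&nbsp;

Monopoles are expected to produce strings in any version of three dimensional periodic $U(1)$ gauge theory [1]. Neuberger [2] asked whether the resemblance between the versions can be turned into a precise statement, and proposed string theory as the setting. With David [3] he had constructed a new version, which he hoped would behave like the solid-on-solid (SOS) model. I shall prove that one property, a nonzero string tension, is common to a very large class of actions.

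To my knowledge the area law at all couplings has been proved for two actions. Göpfert and Mack [4] treated the Villain action by a multiscale expansion. For the Wilson action only a logarithmic potential was known [5,6] until Tomar [7] extended their expansion to Villain models with randomly frozen plaquettes. He obtains an area law for large rectangular loops of unit charge, with a lower bound on the tension of order $e^{-c\beta}$, $c>941$. He also deduces the area law for $U(N)$ with the Wilson action. Both proofs rest on Gaussian dual weights. The proof below uses correlation inequalities instead.

Take a rectangular box in the cubic lattice, with free boundary conditions and plaquette angles $\theta_p$. A surface $a$ assigns an integer $a_p$ to each oriented plaquette. Write $|a|=\sum_p|a_p|$, write $a\ni p$ if $a_p\neq0$, and let $\#a$ be the number of such $p$. The weight, relative to Haar measure on the links, is $e^H$ with

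$$H(\theta)=\sum_{a\ne0}J_a\cos(a\cdot\theta+\delta_a),\qquad J_a\ge0. \tag{1}$$

The phases are arbitrary, and translation invariance is not assumed. I call $H$ ferromagnetic if all $\delta_a$ vanish. A loop $C$ is any integer cycle. If $C=\partial s$, its expectation is $W(C)=W(s)=\langle e^{is\cdot\theta}\rangle$.

Let $A(C)$ be the smallest $|s|$ with $\partial s=C$. Project $C$ on a coordinate plane, and let $A_\perp(C)$ count the unit squares with odd winding number. For a simple loop in that plane both numbers equal the enclosed area. Let $R_\infty=0.2527\ldots$ be the resistance from a site to infinity in the cubic lattice of unit resistors, and put $g=\pi^2R_\infty=2.494\ldots$

There are three results, all uniform in the box.

**(A)** *Suppose that, for some $\kappa>0$ and $K<\infty$,*

$$\sum_{a\ni p}J_a(1+|a|)^2e^{\kappa\#a}\le K\quad\hbox{for all }p. \tag{2}$$

*Then every loop satisfies*

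$$|W(C)|\le e^{-\sigma A_\perp(C)},\qquad \sigma=\frac{\kappa\,e^{-gK}}{\cosh2K}. \tag{3}$$

*For the Wilson action $H=\beta\sum_p\cos\theta_p$, at any $\beta>0$, one may take*

$$\sigma=\frac{e^{-g\beta}}{(2+g\beta)\cosh2\beta}. \tag{4}$$

Call $H$ analytic of finite range if $H=\sum_XH_X$, where each set $X$ has at most $n_0$ plaquettes, each plaquette lies in at most $n_0$ sets, and $H_X$ has the form (1) with $a$ supported in $X$ and $J_a\le Me^{-\mu|a|}$, $\mu>0$. This includes the Wilson and Villain actions and every action built from finitely many shapes of Wilson loops. Put

$$P_r(\theta)=\sum_{n\in\mathbb Z}r^{|n|}e^{in\theta}=(1-r^2)\exp\Big(2\sum_{k\ge1}\frac{r^k}{k}\cos k\theta\Big),\qquad 0<r<1 .$$

The plaquette weight $P_r^\lambda$ is dual to the SOS model with each bond divided into $\lambda$ bonds in series. Denote its loop expectations by $W_*$.

**(B)** *If $H$ is analytic of finite range, there are $r<1$ and a positive integer $\lambda$, depending only on $n_0,M,\mu$, such that for every loop and every integer charge $q$*

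$$|W(qC)|\le W_*(qC)\le W_*(C)^{|q|}. \tag{5}$$

*Since (A) applies to $W_*$, the tension grows at least linearly in $|q|$.*

**(C)** *Under the same hypothesis there is $\sigma'>0$, depending only on $n_0,M,\mu$, with the following property. Let $C$ be any loop and $C_L$ its dilation by an integer $L$. For all $L\ge L_0(C)$ and all $q$,*

$$|W(qC_L)|\le W_*(qC_L)\le e^{-\sigma'|q|L^2A(C)}. \tag{6}$$

The strategy is borrowed from the Ising model. There Lebowitz and Pfister [8], using an inequality of Lebowitz [9], bounded the derivative of the surface tension from below by twice the squared magnetization. I apply their argument to the parity of the dual height variable. The magnetization of the parity is the expectation of half a monopole, and in three dimensions it is positive at any coupling. The action has no Ising coupling with respect to which one could differentiate. That role will be played by a flow in the space of actions.

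I begin with two known inequalities, whose derivation will be needed again. The dual graph has a site for each cube, a site $\infty$ for the exterior, and a bond for each plaquette. Haar measure on the links induces Haar measure on the group $\mathcal T$ of fields $\theta$ whose divergence on this graph vanishes modulo $2\pi$. The group $\mathcal T$ is a torus, since the angles off a spanning tree are free. Everything up to eq. (17) holds for any finite connected graph.

Let $H$ be ferromagnetic. Following Ginibre [10], write two independent copies of the field as $\theta=\alpha-\gamma$ and $\theta'=\alpha+\gamma$. This maps $\mathcal T^2$ onto itself and preserves Haar measure. Then

$$e^{H(\theta)+H(\theta')}=\exp\Big(2\sum_aJ_a\cos(a\cdot\alpha)\cos(a\cdot\gamma)\Big)=\sum_jc_jf_j(\alpha)f_j(\gamma), \tag{7}$$

where the $c_j\ge0$ are summable and each $f_j$ is a product of cosines. Fix $s$, and let double brackets denote the average with the weight (7). The formula

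$$\|F\|^2=2\langle\!\langle F(\alpha)\sin(s\cdot\alpha)\,F(\gamma)\sin(s\cdot\gamma)\rangle\!\rangle$$

defines a seminorm on real functions. Since $\cos(a\cdot\theta)-\cos(a\cdot\theta')=2\sin(a\cdot\alpha)\sin(a\cdot\gamma)$,

$$\frac{\partial W(s)}{\partial J_a}={\rm Cov}\big(\cos(a\cdot\theta),\cos(s\cdot\theta)\big)=\|\sin(a\cdot\alpha)\|^2\ge0. \tag{8}$$

If the second copy carries phases $\delta_a$, eq. (7) holds with $\delta_a/2$ added inside both cosines. Also, for any $\epsilon$,

$$\cos(s\cdot\theta)-\cos(s\cdot\theta'+\epsilon)=2\sin(s\cdot\alpha+\epsilon/2)\sin(s\cdot\gamma+\epsilon/2).$$

The left side therefore has nonnegative average, so erasing the phases can only increase $|W|$. This is the inequality of Messager, Miracle-Solé and Pfister [11]. From now on $H$ is ferromagnetic. I also assume $W(s)>0$, since otherwise there is nothing to prove.

Now pass to the heights. Regard (1) as a function of unconstrained plaquette angles and expand $e^H=\sum_nw(n)e^{in\cdot\theta}$. The coefficients are nonnegative and even. The integral of $e^{in\cdot\theta}$ over $\mathcal T$ vanishes unless $n$ is the gradient of an integer function on the sites. Hence

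$$W(s)=\frac{Z(s)}{Z(0)},\qquad Z(s)=\sum_hw(\nabla h+s),$$

with $h$ fixed to zero at an arbitrary site $o$. Let $[\,\cdot\,]_s$ be the average with weight $w(\nabla h+s)$. For a site $x$ and a bond $p=(x,y)$ define

$$\tau_x=(-1)^{h_x},\qquad m_x=[\tau_x]_0,\qquad m'_x=[\tau_x]_s,$$

$$\eta_p=(-1)^{s_p},\qquad D_p=[\tau_x\tau_y]_0-\eta_p[\tau_x\tau_y]_s .$$

The quantity $D_p$ does not depend on the choice of $o$. I claim that it satisfies Lebowitz's inequality,

$$D_p\ge|m'_xm_y-\eta_pm_xm'_y|. \tag{9}$$

To prove this, draw $h$ from $[\,\cdot\,]_0$ and, independently, $h'$ from $[\,\cdot\,]_s$. Put $u=h'+h$ and $v=h'-h$. Eq. (7) is an identity for unconstrained angles too, and its Fourier coefficients give

$$w(\nabla h)\,w(\nabla h'+s)=\sum_jc_j\hat f_j(\nabla u+s)\,\hat f_j(\nabla v+s).$$

The same comparison of coefficients shows that the right side vanishes unless $\nabla u\equiv\nabla v$ modulo 2. We may therefore sum over $u$ and $v$ independently, both being zero at $o$. It follows that the average of $\Phi(u)\Phi(v)$ is a sum of squares for any bounded real $\Phi$. Now

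$$\tau_x+\tau'_x=2\cos\frac{\pi u_x}2\cos\frac{\pi v_x}2,\qquad \tau_x-\tau'_x=2\sin\frac{\pi u_x}2\sin\frac{\pi v_x}2 .$$

Thus both products $(\tau_x\pm\tau'_x)(\tau_y\mp\eta_p\tau'_y)$ have nonnegative average, which is (9).

The magnetization is bounded by the usual Jensen estimate for a disorder operator. Let $\phi$ be the unit electric current between $o$ and $x$. Then $\phi\cdot\nabla h=h_x$, and $\sum_p\phi_p^2$ is the resistance $R(o,x)$. Put $B=\max_p\sum_{a\ni p}J_a|a|^2$. Since the sines have zero average,

$$m_x=\big\langle e^{H(\theta+\pi\phi)-H(\theta)}\big\rangle\ge\exp\Big(-\sum_aJ_a\big(1-\cos(\pi a\cdot\phi)\big)\Big)\ge e^{-\pi^2BR(o,x)/2}. \tag{10}$$

The last step uses $(a\cdot\phi)^2\le|a|^2\sum_{p:\,a\ni p}\phi_p^2$.

Call a closed walk $\Gamma$ on the dual graph odd if the product of the $\eta_p$ along it is $-1$. Suppose that it starts at $o$ and stays within resistance $R$ of $o$. At each site of the walk, multiply $m'_x/m_x$ by the product of the $\eta_p$ already traversed. This number starts at $1$ and ends at $-1$. By (9) it changes by at most $D_p/(m_xm_y)$ in one step. With (10) we get

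$$\sum_{p\in\Gamma}D_p\ge2e^{-\pi^2BR}. \tag{11}$$

Suppose next that we have a family of odd walks, each within resistance $R$ of its own starting point. Let them carry nonnegative weights of total $\nu$, such that the weighted number of passages through any bond is at most one. I call this a packing of size $\nu$. Since every $D_p$ is nonnegative, a packing gives

$$\sum_pD_p\ge2\nu e^{-\pi^2BR}. \tag{12}$$

It remains to bound this sum by a derivative of $\log W$. Let $H^p$ be the part of $H$ with $a_p$ odd. Inserting $(-1)^{n_p}$ in the dual sum shifts $\theta_p$ by $\pi$, which changes $H$ into $H-2H^p$. Therefore

$$D_p=-\frac{{\rm Cov}\big(e^{-2H^p},\cos(s\cdot\theta)\big)}{W(s)}\le\frac{{\rm Cov}\big(\sinh2H^p,\cos(s\cdot\theta)\big)}{W(s)}. \tag{13}$$

The inequality follows from (8), because $\cosh2H^p$ is a cosine series with nonnegative coefficients. Let the action evolve according to

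$$\frac{dH_t}{dt}=\sum_p\sinh2H_t^p,\qquad H_0=H. \tag{14}$$

On a finite graph this is an ordinary differential equation in the Banach algebra of cosine series with norm $\sum_a|J_a|(1+|a|)^2$. Its right side is Lipschitz on bounded sets and preserves positivity of the coefficients. Picard iteration gives a ferromagnetic solution with nondecreasing couplings, which continues as long as the norm stays bounded.

By (13), $d\log W/dt\ge\sum_pD_p$ along the flow. But $W$ never exceeds one. If the solution exists up to time $T$, eq. (12) gives, for the original action,

$$-\log W(s)\ge2\nu\int_0^Te^{-\pi^2RB_t}\,dt. \tag{15}$$

To control $T$ and $B_t$ independently of the graph, choose $c>2\cosh2K$. For $t\le\kappa/c$ define

$$\omega_t(a)=(1+|a|)^2e^{(\kappa-ct)\#a},\qquad \mathcal N_p=\sum_{a\ni p}J_a(t)\omega_t(a),\qquad\mathcal N=\max_p\mathcal N_p .$$

Note that $\omega_t(a\pm b)\le\omega_t(a)\omega_t(b)$. A mode of $(H^p)^k$ can contain a plaquette $p'$ only if one of its $k$ factors does, and every factor contains $p$. The modes of $(H^p)^k$ that contain $p'$ thus have total weighted amplitude at most

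$$k\,\mathcal N^{k-1}\sum_{a\ni p,\,p'}J_a\omega_t(a).$$

Multiply by $2^k/k!$, sum over odd $k$ and over $p$, and add the derivative of $\omega_t$. The result is

$$\frac{d\mathcal N_{p'}}{dt}\le(2\cosh2\mathcal N-c)\sum_{a\ni p'}J_a\,\omega_t(a)\,\#a . \tag{16}$$

Initially $\mathcal N\le K$, and the right side is nonpositive whenever $\mathcal N$ is below or slightly above $K$. So $\mathcal N$ never exceeds $K$. The solution exists up to $T=\kappa/c$, and $B_t\le K$. Letting $c$ decrease to $2\cosh2K$ in (15), we find

$$-\log W(s)\ge\nu\,\frac{\kappa\,e^{-\pi^2RK}}{\cosh2K}. \tag{17}$$

Return now to the box. Each straight dual line perpendicular to the chosen coordinate plane is a closed walk through $\infty$. The sum of $s$ along it is, up to sign, the winding number of the projected loop. The odd lines therefore form a packing with $\nu=A_\perp(C)$. Shorting the exterior of the box lowers resistances, so we may take $R=R_\infty$. This proves (3).

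For the Wilson action the flow is explicit. The action keeps the form $\sum_pV_t(\theta_p)$, where $V_t$ has only odd harmonics and $\dot V=\sinh2V$. Put $b=V_t(0)$, and note that $B_t=-V_t''(0)$. Both $B_t$ and $\sinh2b$ have logarithmic derivative $2\cosh2b$. Hence $B_t=\beta y$, with $y=\sinh2b/\sinh2\beta$. The solution lasts while $y$ runs from $1$ to $\infty$, and $\cosh2b\le y\cosh2\beta$. The coefficient of $\nu$ in (15) is then

$$\int_1^\infty\frac{e^{-g\beta y}\,dy}{y\cosh2b}\ge\frac1{\cosh2\beta}\int_1^\infty\frac{e^{-g\beta y}}{y^2}\,dy .$$

Using $y^{-2}\ge e^{-2(y-1)}$ we obtain (4), and (A) is proved.

Parity is blind to even charges, so (B) needs another idea. The main step trades a coupling among several plaquettes for couplings among fewer. It uses the classical identity

$$P_r(\xi-\zeta)P_r(\xi+\zeta)=(1-r^2)\sum_{k\ge0}r^k\chi_k(\xi)\chi_k(\zeta),\qquad\chi_k(\xi)=\frac{\sin(k+1)\xi}{\sin\xi}.$$

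Suppose the weight is the product of a ferromagnetic weight and a factor $P_r(b\cdot\theta)$, for some surface $b$. Then $\|F\|^2$ is a fixed multiple of $\sum_kr^k\|\chi_k(b\cdot\alpha)F\|_0^2$, where $\|\cdot\|_0$ is the seminorm without that factor. We have $2\chi_k\cos\xi=\chi_{k+1}+\chi_{k-1}$, with $\chi_{-1}=0$. Convexity of the squared seminorm then gives

$$\|F\cos(b\cdot\alpha)\|^2\le\tfrac12(r+r^{-1})\|F\|^2\le r^{-1}\|F\|^2. \tag{18}$$

By (8) we may replace each $H_X$ by

$$E_X(M,\mu)=M\sum_ae^{-\mu|a|}\cos(a\cdot\theta),$$

where $a$ runs over all nonzero surfaces supported in $X$. Split one set $X$ into disjoint nonempty parts $Y$ and $Y'$. For every nonzero $b$ supported in $Y$ or in $Y'$, multiply the weight by $P_{r_b}(b\cdot\theta)$ with $r_b=e^{-\mu|b|/2}$. This increases $W$. It adds to the action only modes $a$ supported in $Y$ or in $Y'$, with amplitudes at most $2|a|e^{-\mu|a|/2}$.

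Write a surface in $X$ as $a=b+b'$, with $b$ in $Y$ and $b'$ in $Y'$. In the presence of the new factors, the addition formula for the sine and (18) give

$$\|\sin(a\cdot\alpha)\|^2\le2e^{\mu|b'|/2}\|\sin(b\cdot\alpha)\|^2+2e^{\mu|b|/2}\|\sin(b'\cdot\alpha)\|^2 .$$

Multiply by $Me^{-\mu|a|}$, sum over $a$, and use (8). With $M_1=2M\coth^{n_0}(\mu/4)$ we get

$${\rm Cov}\big(E_X(M,\mu),\cos(s\cdot\theta)\big)\le{\rm Cov}\big(E_Y(M_1,\mu)+E_{Y'}(M_1,\mu),\cos(s\cdot\theta)\big). \tag{19}$$

This holds whatever the other ferromagnetic couplings are. So $W$ does not decrease when we interpolate linearly from the term on the left to the two terms on the right, keeping the factors $P_{r_b}$. One more use of (8) absorbs those factors. Altogether $E_X(M,\mu)$ has been replaced by $E_Y(M',\mu/4)+E_{Y'}(M',\mu/4)$, where $M'$ depends only on $n_0,M,\mu$.

Fewer than $n_0$ splittings reduce each $X$ to single plaquettes, and each plaquette receives terms from at most $n_0$ sets. The final coefficient of $\cos k\theta_p$ decays exponentially in $k$, uniformly in $p$. It is therefore at most $2\lambda r^k/k$ for suitable $r$ and $\lambda$. By (8) this proves the first inequality in (5).

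The second inequality is a log-concavity property, of a kind familiar for random surfaces with convex potentials [12]. I use the following theorem of Klartag and Lehec [13]. If positive functions on $\mathbb Z$ satisfy

$$F_1(x)F_2(y)\le F_3\big(\lfloor\tfrac{x+y}2\rfloor\big)\,F_4\big(\lceil\tfrac{x+y}2\rceil\big)$$

for all $x,y$, then $\sum F_1\sum F_2\le\sum F_3\sum F_4$. For summable functions this extends to several variables, by summing over one variable at a time.

The dual bond weight $w_*$ of $P_r^\lambda$ is the $\lambda$-fold convolution of $r^{|n|}$. It is log-concave, because convolution preserves log-concavity of sequences [14]. Given $h$ and $h'$, let $h^\pm$ be their mean rounded up and down. On each bond the two integers $\nabla h^\pm+qs$ differ by at most one. They have the same sum as $\nabla h+(q-1)s$ and $\nabla h'+(q+1)s$. The product of their weights $w_*$ is therefore at least as large, and the theorem gives

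$$Z\big((q-1)s\big)\,Z\big((q+1)s\big)\le Z(qs)^2 .$$

Since $Z$ is even, $W_*(qs)\le W_*(s)^{|q|}$. This completes (B). The last inequality holds on any finite connected graph.

For (C), the plan is to thread the loop with disjoint thick tubes and to treat each tube separately. Fix $s$ with $\partial s=C$ and $|s|=A=A(C)$. Take a box $Q$ containing $s$ whose boundary is farther than $2A$ from $C$, and omit the site $\infty$ from its dual graph.

On this graph the minimum of $|s+\nabla h|$ over integer $h$ is still $A$. Indeed, $s+\nabla h$ has boundary $C$ away from the boundary of $Q$. Suppose its area were less than $A$. Divide it into components connected through shared links, and keep those that contain a link of $C$. These cannot reach the boundary of $Q$, so they span $C$ with area less than $A$, a contradiction.

I now use two standard facts about network flows [15]. First, this minimum equals the maximum of $\phi\cdot s$ over divergence-free $\phi$ with $|\phi_p|\le1$. At most three units of such a flow pass through a site, so $\phi/3$ respects unit capacities at the sites. Second, with unit site capacities a linear function of a circulation is maximized by an integer circulation, which is a union of site-disjoint cycles. Hence there are site-disjoint simple cycles $\Gamma_i$ such that the oriented sums $\ell_i$ of $s$ along them satisfy

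$$\ell_i>0,\qquad\sum_i\ell_i\ge A/3. \tag{20}$$

Let $L_0$ be the greatest length of these cycles, and dilate by $L\ge L_0$. Each cube becomes a block of $L^3$ cubes. The surface $s$ becomes a surface $s_L$, constant on each face of a block. By (8), enlarging the box increases $W_*$, so we may assume that it contains the dilated $Q$. The cycle $\Gamma_i$ defines a tube $T_i$, made of the dual bonds inside its blocks and between consecutive blocks.

Freeze $\theta_p=0$ on all other bonds, by sending an added coefficient of $\cos\theta_p$ to infinity. This increases $W_*$, and the measure factorizes over the tubes. Let $e_i$ be the unit surface on one face between consecutive blocks of $T_i$, oriented along $\Gamma_i$. On $T_i$ the surfaces $s_L$ and $\ell_ie_i$ differ by the gradient of an integer function constant on blocks. By the log-concavity just proved,

$$W_*(qC_L)\le\prod_iW_{*,T_i}(e_i)^{|q|\ell_i}. \tag{21}$$

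To apply (17) to a tube we need a packing. Choose a site uniformly and independently in each block. Join the sites in consecutive blocks by adjusting the three coordinates in order. The resulting closed walk crosses $e_i$ once, so it is odd. A given leg uses a given bond with probability at most $L^{-2}$, and each bond is available to at most two legs. Multiplying the probabilities by $L^2/2$ gives a packing of size $\nu=L^2/2$.

We also need a bound on resistances. The Neumann eigenfunctions of a block are labelled by $k\in\{0,\ldots,L-1\}^3$. Their squares are at most $8/L^3$, and their eigenvalues are at least $4k^2/L^2$. So a unit current can be spread from any site uniformly over its block with energy at most

$$\frac2L\sum_{k\ne0}\frac1{k^2}\le\frac2L\sum_{j=1}^{L-1}\frac{3j^2+3j+1}{j^2}\le14 .$$

Moving the uniform distribution to the next block along straight lines costs at most $2/L$, and there are at most $L$ blocks. Any two sites of the tube are joined by a sum of such flows, with at most two of them on any bond. By Thomson's principle $R\le2(14+14+2)=60$.

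Let $K_*$ be the constant in (2) for the weight $P_r^\lambda$, with $\kappa=1$. Eqs. (17), (20) and (21) give (6), with

$$\sigma'=\frac{e^{-60\pi^2K_*}}{6\cosh2K_*}.$$

This proves (C).

The results pass to nonabelian groups by Fröhlich's conditioning argument [16]. Let $G$ be a compact Lie group with a circle in its center, for example $U(N)$. Let the action be a sum of translates of finitely many local, real analytic, gauge invariant functions. Multiply each link variable $U_\ell$ by an independent uniform element of the circle, which leaves Haar measure unchanged, and condition on the $U_\ell$.

Each term of the action is then a gauge invariant function of the new angles in a small rectangular block. In the axial gauge of that block it is an analytic function of the plaquette angles. The constants $n_0,M,\mu$ are uniform in the $U_\ell$, by compactness. So in a $d$-dimensional unitary representation where the circle acts with charge $q\ne0$,

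$$|\langle{\rm Tr}\,U_C\rangle|\le d\,W_*(qC).$$

The bounds in (A), (B) and (C) apply to the right side.

Decay of the couplings with area cannot be dropped from (A). In a ferromagnet, switching off all couplings but one gives $W(\partial a)\ge I_1(J_a)/I_0(J_a)$, in terms of modified Bessel functions. An area law for planar loops therefore forces their couplings to decay exponentially with their area.

The proofs of (17) and (5) made no use of cubic geometry. They apply to the rhombic dodecahedral lattice of [2,3], whose dual f.c.c. lattice also has finite resistance to infinity. Any strictly positive analytic class function of the plaquette variable, used as a weight, thus gives an area law there for every $U(N)$. Positivity is a real restriction. The $U(1)$ weight $1+2z\cos\theta$, $z>0$, is dual to heights with differences $0,\pm1$, and it is covered only for $z<1/2$. I have no result on the restricted models where the gauge weight changes sign.

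The constants are not claimed to be optimal. The exponent in (4) is $(g+2)\beta$, whereas Göpfert and Mack obtain $g\beta$ for the Villain action, for which their bound remains better than (3). I have also proved neither a mass gap nor a string representation. Whether all these confining theories share universal ratios in their spectra, as the proposal of [2] would suggest, remains open.

&nbsp;
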